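\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title{Schr\"odinger Portfolios and Convergence of Sinkhorn's Algorithm\\ for the Joint SPX/VIX Calibration Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the dispersion-constrained martingale Schr\"odinger problem, which Guyon introduced to fit the S\&P~500 and VIX smiles simultaneously. We allow any number of maturities and a path-dependent reference model. For bounded data we settle the existence of a dual optimizer and the convergence of Sinkhorn's algorithm. An optimizer exists if and only if the supports satisfy an interiority condition and the market has no semistatic arbitrage. Under interiority, the algorithm converges whenever the value is finite, and it converges exponentially exactly when there is no arbitrage. For unbounded smiles, we characterize when the optimal log-density is the payoff of a semistatic portfolio. The results also cover multi-period entropic martingale transport in any dimension.
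\end{abstract}

\section{Introduction}
Martingale optimal transport \cite{BHP} describes the arbitrage-free models that reproduce given option prices. Minimizing relative entropy with respect to a reference model selects one of them \cite{DeMarch,HL}. Guyon \cite{Guyon20,Guyon24} used this principle to solve the joint calibration puzzle for the S\&P~500 index (SPX) and its volatility index (VIX). Let $S_1$ and $V$ be the SPX and the VIX at some date, let $S_2$ be the SPX a time $\tau=30$ days later, and put $L(s)=-\frac2\tau\log s$. The three smiles determine the laws of $S_1$, $V$ and $S_2$. A model $\pi$ is calibrated if it has these marginals and
\begin{equation}\label{eq:vix}
\E_\pi[S_2\mid S_1,V]=S_1,\qquad \E_\pi[L(S_2/S_1)\mid S_1,V]=V^2 .
\end{equation}
The dispersion-constrained martingale Schr\"odinger problem is to minimize $H(\pi|R)$ over calibrated models, for a given reference $R$. Its dual is a maximization over semistatic portfolios with payoff
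\[
F=u_1(s_1)+u_V(v)+u_2(s_2)+\Delta_S(s_1,v)(s_2-s_1)+\Delta_L(s_1,v)\big(L(s_2/s_1)-v^2\big).
\]
A maximizer is called a \emph{Schr\"odinger portfolio}. If one exists, the optimal model is $e^FR$. It is computed by an extension of Sinkhorn's algorithm, which updates the five functions in turn. Strong duality is proved in \cite{Guyon24}, but the existence of the portfolio is left open there. The method has since been accelerated and extended \cite{Acharya,BG,Che}. To our knowledge, neither existence nor convergence has been established for full smiles.

Both questions are well studied for one period and two marginals. Potentials were constructed by Nutz and Wiesel \cite{NW}; see \cite{BBBL,CMS} for higher dimensions and moment constraints. Chen, Conforti, Ren and Wang \cite{CCRW} proved exponential convergence of Sinkhorn's algorithm on the line, assuming a martingale coupling with bounded log-density. Kazeykina, Ren and Wang \cite{KRW} treat $\R^d$, for Lipschitz costs and marginals in strict convex order, with the initial support interior to a compact convex terminal support. A related algorithm is analyzed in \cite{BLS}. In these works the law of the conditioning variable is prescribed. In \eqref{eq:vix} it is not, since only the two marginals of $(S_1,V)$ are known. Moreover, $(S_2,L(S_2))$ lives on a curve, and with several maturities the hedges depend on the whole past.

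In this paper we treat a class of problems that contains \eqref{eq:vix} and its multi-maturity version. Our results have four parts.
\begin{itemize}
\item For arbitrary smiles, the optimal log-density is a semistatic payoff if and only if some calibrated model of finite entropy is equivalent to $R$ (Theorem \ref{thm:general}).
\item For bounded data, a Schr\"odinger portfolio exists if and only if an interiority condition holds and there is no arbitrage (Theorem \ref{thm:exist}).
\item Under interiority, Sinkhorn's algorithm converges whenever the value is finite, for any cyclic order of the updates (Theorem \ref{thm:conv}).
\item The convergence is exponential if and only if there is no arbitrage, and the rate does not depend on the size of the state spaces (Theorem \ref{thm:conv}).
\end{itemize}

The main idea comes from \cite{CCRW}. There, the dual iterates are tested against a perturbed coupling whose conditional drift has a prescribed sign. This gives $L^1$ bounds, Jensen's inequality upgrades them to uniform bounds, and strong concavity then gives the rate, as in \cite{BT,Carlier}. We perturb one conditional law at a time, in an arbitrary direction, and we do not preserve the marginal. The error is controlled by the $L^1$ norm of the option. A backward induction over maturities then bounds the whole portfolio uniformly by the $L^1$ norms of the options alone (Theorem \ref{thm:bound}). This estimate needs no strictly feasible coupling, and it leads to all our convergence statements.

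Two other lines of work are close to ours. Eckstein and Lakhal \cite{EL} derive exponential convergence of general proportional fitting from uniform bounds on the iterates and the geometry of the constraint spaces; such bounds are the main difficulty here. Nutz, Wiesel and Zhao \cite{NWZ1,NWZ2} study optimal semistatic portfolios and their pointwise limits, without VIX constraints. The proof of Theorem \ref{thm:general} adapts their approach, which goes back to \cite{BL,Csiszar}. We also borrow a subsequence argument from Boyle and Dykstra \cite{BD}, and the rescaling of unbounded strategies used in proofs of the fundamental theorem of asset pricing \cite{KS}.

Section \ref{sec:main} defines the problem and the algorithm and states the results. Section \ref{sec:app} applies them to calibration. The proofs are in Section \ref{sec:proofs} and the Appendix.

\subsection{Notations}
For finite positive measures, $H(\alpha|\beta)=\int\log\frac{d\alpha}{d\beta}\,d\alpha-\alpha(\Omega)+\beta(\Omega)$ if $\alpha\ll\beta$, and $H(\alpha|\beta)=+\infty$ otherwise. We write $\alpha\sim\beta$ for equivalence, and $x_{<i}=(x_1,\dots,x_{i-1})$. The norms $\|\cdot\|_p$ refer to the product measure $P$ defined below. For a measurable map $f$, $\supp f$ is the support of its law under $P$.

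\section{Main Results}\label{sec:main}
Let $(E_i,\mu_i)$, $1\le i\le N$, be standard Borel probability spaces. Put $\Omega=\prod_iE_i$ and $P=\bigotimes_i\mu_i$. We are given integers $m_i\ge0$, with $m_1=0$, and measurable maps $a_i:E_i\to\R^{m_i}$ and $b_{ij}:E_j\to\R^{m_i}$ for $j<i$. Set
\[
b_i(x_{<i})=\sum_{j<i}b_{ij}(x_j),\qquad \varphi_i(x)=a_i(x_i)-b_i(x_{<i}).
\]
The set of \emph{calibrated models} and the primal value are
\begin{align*}
\M&=\big\{\pi\in\mathcal P(\Omega):\ \pi\text{ has marginals }\mu_i\text{ and }\E_\pi[\varphi_i\mid x_{<i}]=0\text{ for all }i\big\},\\
H^*&=\inf_{\pi\in\M}H(\pi|R)\in[0,+\infty].
\end{align*}
The choice $m_i=0$ means that $x_i$ carries only a marginal constraint. The next assumption is in force throughout.

\begin{assumption}\label{ass:basic}
The maps $a_i,b_{ij}$ are integrable and $\int\varphi_i\,dP=0$. No $\supp a_i$ is contained in an affine hyperplane. The reference $R=e^{-c}P$ is a probability measure equivalent to $P$.
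\end{assumption}

The condition $\int\varphi_i\,dP=0$ is necessary for $\M\ne\emptyset$. It lets us center all $a_i$ and $b_{ij}$ without changing $\varphi_i$, and we do so. When $H^*<\infty$, there is a unique minimizer $\pi^*$ (see Section \ref{sec:unb}).

A \emph{portfolio} $\theta=(\lambda,u,\Delta)$ consists of cash $\lambda\in\R$, options $u_i:E_i\to\R$, and hedges $\Delta_i(x_{<i})\in\R^{m_i}$, all measurable. Its payoff is
\[
F=\lambda+\sum_{i=1}^N\big(u_i(x_i)+\Delta_i(x_{<i})\cdot\varphi_i(x)\big).
\]
We put $\|\theta\|_p=|\lambda|+\sum_i(\|u_i\|_p+\|\Delta_i\|_p)$ and call $\theta$ bounded if $\|\theta\|_\infty<\infty$.

\begin{theorem}\label{thm:general}
Suppose $H^*<\infty$. There is a portfolio whose payoff $F^*$ satisfies $\pi^*=e^{F^*}R$ if and only if some $\pi\in\M$ has $\pi\sim R$ and $H(\pi|R)<\infty$. In that case $\int F^*d\pi\ge H^*$ for every $\pi\in\M$ of finite entropy, with equality for $\pi^*$.
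\end{theorem}

Theorem \ref{thm:general} does not assert that the individual components are integrable. For dual attainment in the strict sense, and for the algorithm, we work with bounded data. We do not treat the algorithm for unbounded smiles, where its equations may have no solution.

\begin{assumption}\label{ass:bdd}
There is $B\ge1$ such that $|a_i|,|b_{ij}|,|\varphi_i|,|c|\le B$.
\end{assumption}

A bounded portfolio has price $p(F)=\lambda+\sum_i\int u_i\,d\mu_i$. By Lemma \ref{lem:normal}, the price depends only on the payoff. The dual problem is to maximize
\[
\G(F)=p(F)-\int e^F\,dR+1
\]
over bounded portfolios. If $\pi\in\M$ has finite entropy, then $\int F\,d\pi=p(F)$, and so
\begin{equation}\label{eq:weak}
H(\pi|R)-\G(F)=H(\pi\,|\,e^FR)\ge0 .
\end{equation}
We consider two conditions.
\begin{itemize}
\item[(I)] \emph{Interiority.} $\supp b_i\subset\operatorname{int}\conv(\supp a_i)$ whenever $m_i\ge1$.
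\item[(NA)] \emph{No arbitrage.} No bounded portfolio has $p(F)\le0$, $F\ge0$ $R$-a.s., and $R(F>0)>0$.
\end{itemize}

\begin{theorem}\label{thm:exist}
Under Assumption \ref{ass:bdd}, the following are equivalent.
\begin{enumerate}
\item[(a)] Conditions (I) and (NA) hold.
\item[(b)] There are $\bar\pi\in\M$ and $\kappa>0$ with $\kappa P\le\bar\pi\le\kappa^{-1}P$.
\item[(c)] Some bounded portfolio maximizes $\G$.
\end{enumerate}
In this case the maximizing payoff $F^*$ is unique, $\G(F^*)=H^*$, and $\pi^*=e^{F^*}R$.
\end{theorem}

\begin{remark}
Allowing options in $L^1(\mu_i)$, with bounded hedges, gives no new maximizers. Indeed, the first-order conditions at a maximizer read $u_i=-\log\int\exp\big(\sum_{j\ne i}u_j+O(1)\big)\prod_{j\ne i}d\mu_j$, so $u_i$ is bounded.
\end{remark}

We now define Sinkhorn's algorithm. It starts from $\theta=0$. Given the current portfolio, write $\pi=e^FR$, and let $\pi_i$ be its $i$-th marginal. There are two kinds of updates.
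\begin{itemize}
\item \emph{Marginal update $i$.} Replace $u_i$ by $u_i-\log(d\pi_i/d\mu_i)$.
\item \emph{Hedge update $i$}, for $m_i\ge1$. Replace $\Delta_i(x_{<i})$ by $\Delta_i(x_{<i})+\delta$, where $\delta\in\R^{m_i}$ minimizes $\E_\pi[e^{\delta\cdot\varphi_i}\mid x_{<i}]$.
\end{itemize}
Suppose that $m_i=2$, that $E_i\subset\R$, and that the first component of $a_i$ is nondecreasing and the second nonincreasing. This is the case in \eqref{eq:vix}. We then also allow the \emph{split} hedge update, made of two consecutive steps: minimize over the first coordinate, then over the second. Every other update counts as one step.

A \emph{cycle} performs each update once, in a fixed but arbitrary order. After each step we put the portfolio in \emph{normal form},
\begin{equation}\label{eq:normal}
\int u_i\,d\mu_i=0,\qquad \int u_i\,a_i\,d\mu_i=0\qquad(1\le i\le N),
\end{equation}
which changes neither its payoff nor its price (Lemma \ref{lem:normal}). The \emph{states} of a cycle are its initial portfolio and the portfolios obtained after each of its steps. We write $\theta^n$, $F^n$ and $\pi^n=e^{F^n}R$ for the last state of cycle $n$.

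\begin{proposition}\label{prop:well}
Under Assumption \ref{ass:bdd} and (I), every step is well defined and gives a bounded portfolio. Moreover, there is $\eps\in(0,1]$ such that, whenever $m_i\ge1$,
\begin{equation}\label{eq:eps}
\mu_i\big(\xi\cdot(a_i-b)\ge\eps\big)\ge\eps\qquad\text{for all }b\in\supp b_i\text{ and }|\xi|=1 .
\end{equation}
\end{proposition}

On finite grids, (I) is exactly the condition under which the minimum in every unsplit hedge update is attained. We call a constant \emph{structural} if it depends only on $N$, $(m_i)$, $B$ and $\eps$. Let $U_n$ be the largest value of $\sum_i\|u_i\|_1$ over the states of cycles $1,\dots,n$.

\begin{theorem}\label{thm:bound}
Let Assumption \ref{ass:bdd} and (I) hold, and suppose $\sup_n\G(F^n)\le\Gamma<\infty$. Then every state $\theta$ of cycle $n$ satisfies
\[
\|\theta\|_\infty\le C(1+U_n),
\]
where $C$ depends only on $\Gamma$ and the structural constants.
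\end{theorem}

\begin{theorem}\label{thm:conv}
Let Assumption \ref{ass:bdd} and (I) hold.
\begin{enumerate}
\item[(1)] $\G(F^n)$ increases to $H^*$, whether $H^*$ is finite or not.
\item[(2)] If $H^*<\infty$, then $H(\pi^*|\pi^n)=H^*-\G(F^n)\to0$, and $\pi^n\to\pi^*$ in total variation.
\item[(3)] If (NA) holds, let $\theta^*$ be the Schr\"odinger portfolio in normal form. Then
\[
\sup_n\|\theta^n\|_\infty\le C,\qquad H(\pi^*|\pi^n)+\|\theta^n-\theta^*\|_2^2\le Cq^n .
\]
The constants $C$ and $q<1$ depend only on the structural constants and on $\kappa$ from Theorem \ref{thm:exist}(b).
\item[(4)] If $H^*<\infty$ and (NA) fails, then $H(\pi^*|\pi^n)$ is not $O(n^{-p})$ for any $p>1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Case (4) occurs. Take a one-period martingale with $\mu_1$ uniform on $\{\pm2\}$ and $\mu_2$ uniform on $\{\pm1,\pm3\}$. Then (I) holds and $H^*<\infty$, but $|x_2|-|x_1|-\operatorname{sgn}(x_1)(x_2-x_1)$ is an arbitrage.
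\end{remark}

\section{Applications}\label{sec:app}

\subsection{Joint calibration of SPX and VIX smiles}
To obtain \eqref{eq:vix}, take $(x_1,x_2,x_3)=(s_1,v,s_2)$, $m_1=m_2=0$, $m_3=2$, and, before centering,
\[
a_3(s_2)=(s_2,L(s_2)),\qquad b_{31}(s_1)=(s_1,L(s_1)),\qquad b_{32}(v)=(0,v^2).
\]
The condition $\int\varphi_3\,dP=0$ says that $\E S_2=\E S_1$ and $\E V^2=\E L(S_2)-\E L(S_1)$.

A standard reference draws $S_1$ and $V$ independently, and then draws $S_2$ from the lognormal law with mean $S_1$ and volatility $V$. If $V>0$ and $S_2$ has a positive density on $(0,\infty)$, this reference is equivalent to $P$. Theorem \ref{thm:general} then applies, with no condition on the tails beyond integrability.

Computations use truncated smiles. Suppose that $V$ is bounded and that $S_1,S_2$ have compact supports in $(0,\infty)$. Let $[s^-,s^+]$ be the convex hull of $\supp S_2$, and let $\overline L$ be the chord of $L$ over this interval. Let $\underline L$ equal $L$ on $\supp S_2$ and be affine on its gaps. Then (I) reads
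\begin{equation}\label{eq:Ivix}
s^-<s<s^+\quad\text{and}\quad \underline L(s)<L(s)+v^2<\overline L(s)\qquad\text{for all }s\in\supp S_1,\ v\in\supp V .
\end{equation}
The cost $c$ is bounded on any finite grid. It is also bounded if \eqref{eq:Ivix} holds, the log-density of $S_2$ is bounded on $[s^-,s^+]$, and the lognormal kernel is conditioned on this interval.

For several consecutive months, order the coordinates as $S_1,V_1,S_2,\dots,V_K,S_{K+1}$, and impose \eqref{eq:vix} in each month conditionally on the whole past. The reference may couple all the months. The criterion can nevertheless be checked one month at a time.

\begin{corollary}\label{cor:vix}
Under Assumption \ref{ass:bdd}, the $K$-month problem has a Schr\"odinger portfolio if and only if, for each $k$, the smiles of $(S_k,V_k,S_{k+1})$ satisfy \eqref{eq:Ivix} and (NA). In that case Sinkhorn's algorithm converges exponentially, whether $\Delta_S$ and $\Delta_L$ are updated together or one after the other.
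\end{corollary}

\begin{proof}
By Theorems \ref{thm:exist} and \ref{thm:conv}, it suffices to show that (b) holds for the whole problem if and only if it holds for each month. A model as in (b) projects to such a model for each month. Conversely, given monthly models, draw $(V_k,S_{k+1})$ successively from the $k$-th model conditioned on $S_k$. The resulting law is calibrated, and its density with respect to $P$ is the product of the monthly densities.
\end{proof}

\subsection{Multi-period entropic martingale transport}
Let $E_i\subset\R^d$ be bounded, and take $\varphi_i=x_i-x_{i-1}$ for $i\ge2$. Then $\M$ is the set of martingale laws with marginals $\mu_1,\dots,\mu_N$, and (I) says that $\supp\mu_{i-1}\subset\operatorname{int}\conv(\supp\mu_i)$. Theorems \ref{thm:exist} and \ref{thm:conv} apply to every bounded measurable cost $c(x_1,\dots,x_N)$. For such costs the problem does not split into one-period problems. As in Corollary \ref{cor:vix}, condition (a) can be checked on consecutive pairs. For $N=2$, the results require neither a regular cost nor a convex support, unlike \cite{KRW}.

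\section{Proof of the Main Results}\label{sec:proofs}
In Sections \ref{sec:ub}--\ref{sec:ex}, Assumption \ref{ass:bdd} holds, and $C$ denotes a structural constant unless stated otherwise. After removing a null set from each $E_j$, we may assume that $b_{ij}$ takes its values in $\supp b_{ij}$. Then $b_i(x_{<i})\in\supp b_i$ for every $x$.

\subsection{Uniform bound for the portfolios}\label{sec:ub}
Let $\Sigma_i$ be the covariance matrix of $a_i$. It is invertible by Assumption \ref{ass:basic}. Applying \eqref{eq:eps} to $\pm\xi$ shows that $\Sigma_i\ge2\eps^3\,\mathrm{Id}$ under (I). The next lemma also holds without (I), with constants depending on the $\Sigma_i^{-1}$.

\begin{lemma}\label{lem:normal}
\begin{enumerate}
\item[(i)] There is a linear map that puts each bounded portfolio in normal form, preserving its payoff and price and fixing portfolios already in normal form. It adds constants to $\lambda$ and $\Delta_i$, and adds to $u_j$ an affine function of $a_j$ and $(b_{ij})_{i>j}$. All these coefficients are bounded by $C\sum_i\|u_i\|_1$.
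\item[(ii)] A bounded portfolio in normal form satisfies $\|\theta\|_p\le C\|F\|_p$ for $p\in\{1,2,\infty\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Proceed for $i=N,\dots,1$. Let $t+\beta\cdot a_i$ be the $L^2(\mu_i)$ projection of the current $u_i$ on the affine functions of $a_i$. Then $|t|+|\beta|\le C\|u_i\|_1$. Subtract this projection from $u_i$. Add $t$ to $\lambda$, add $\beta$ to $\Delta_i$, and add $\beta\cdot b_{ij}$ to $u_j$ for each $j<i$. The payoff is unchanged because $a_i=\varphi_i+b_i$. The price is unchanged because $a_i$ and $b_{ij}$ are centered.

(ii) Write $F=G(x_{<N})+u_N+\Delta_N\cdot\varphi_N$. By \eqref{eq:normal},
\[
\Delta_N=\Sigma_N^{-1}\int F\,a_N\,d\mu_N,\qquad G=\int(F-\Delta_N\cdot\varphi_N)\,d\mu_N .
\]
So the $L^p$ norms of $\Delta_N$, $G$ and $u_N$ are at most $C\|F\|_p$. The function $G$ is the payoff of a portfolio in normal form in $N-1$ variables, and we conclude by induction.
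\end{proof}

From now on we assume (I). Fix a bounded portfolio and an index $i$. Write $x=x_{<i}$, $y=x_i$, and drop the index from $u_i,\Delta_i,\varphi_i,\mu_i$. Integrating out the later coordinates, the $(x,y)$-marginal of $\pi=e^FR$ has density
\begin{equation}\label{eq:dens}
\exp\big(G(x)+u(y)+\Delta(x)\cdot\varphi(x,y)+w(x,y)\big)
\end{equation}
with respect to the product measure. Here $G$ collects $\lambda$ and the terms of index $j<i$, and
\begin{equation}\label{eq:w}
\|w\|_\infty\le B+\sum_{j>i}\big(\|u_j\|_\infty+B\|\Delta_j\|_\infty\big).
\end{equation}
Put
\[
A=1+\|u\|_1+\|w\|_\infty,\qquad \psi_x(\delta)=\log\int e^{u(y)+\delta\cdot\varphi(x,y)+w(x,y)}\mu(dy).
\]
The hedge update replaces $\Delta(x)$ by the minimizer of $\psi_x$, or minimizes $\psi_x$ coordinatewise in the split case. The following estimates use no information on $G$.

\begin{lemma}\label{lem:static}
\begin{enumerate}
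\item[(i)] $\psi_x(\delta)\ge\eps|\delta|-CA$ for all $\delta$.
\item[(ii)] If $\pi_i=\mu$, then $\|u\|_\infty\le C(A+\|\Delta\|_\infty)$.
\item[(iii)] Suppose that $\pi_i=\mu$ and that
\begin{equation}\label{eq:near}
\Big|\int\xi(x)\cdot\varphi\,d\pi\Big|\le\eps/4\qquad\text{for all measurable }\xi\text{ with }|\xi|\le1 .
\end{equation}
Then $u\le CA$ $\mu$-a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\hat\mu$ be $\mu$ conditioned on $J=\{y:\delta\cdot\varphi(x,y)\ge\eps|\delta|\}$. By \eqref{eq:eps}, $\mu(J)\ge\eps$. So $\hat\mu\le\mu/\eps$, and $\hat\mu$ has drift at least $\eps$ in the direction $\delta$. Jensen's inequality gives
\[
\psi_x(\delta)\ge\log\mu(J)+\int(u+\delta\cdot\varphi+w)\,d\hat\mu\ge\log\eps-\|u\|_1/\eps+\eps|\delta|-\|w\|_\infty .
\]

(ii) The marginal constraint says that
\begin{equation}\label{eq:marg}
e^{-u(y)}=\int e^{G(x)+\Delta(x)\cdot\varphi(x,y)+w(x,y)}P(dx)\qquad\text{for a.e. }y .
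\end{equation}
Hence the essential oscillation of $u$ is at most $2B\|\Delta\|_\infty+2\|w\|_\infty$.

(iii) Here $\pi$ is a probability measure. Let $\xi=\Delta/|\Delta|$, with $\xi=0$ where $\Delta=0$. The variable $Z=\xi\cdot\varphi$ satisfies $Z\ge-B$ and $\E_\pi Z\le\eps/4$. Therefore
\[
\pi(Z\le\eps/2)\ge\frac{\eps/4}{B+\eps/2}\ge\omega:=\frac{\eps}{6B}.
\]
The conditional law of $y$ given $x$ has $\mu$-density $r=\exp(u+\Delta\cdot\varphi+w-\psi_x(\Delta))$. Thus $\pi(r<\omega/4)\le\omega/4$. Since $\pi_i=\mu$, Markov's inequality gives $\pi(u>4A/\omega)\le\omega/4$. So the event
\[
T=\{Z\le\eps/2,\ r\ge\omega/4,\ u\le4A/\omega\}
\]
has $\pi(T)\ge\omega/2$. On $T$, part (i) yields
\[
\log(\omega/4)\le\log r\le 4A/\omega+\tfrac\eps2|\Delta|+A-\eps|\Delta|+CA .
\]
Hence $T\subset\{x\in S\}$, where $S=\{x:|\Delta(x)|\le C_1A\}$ and $C_1$ is structural. By \eqref{eq:dens},
\[
\omega/2\le\pi(T)\le e^{CA}\int_Se^{G}\,dP .
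\]
Restricting the integral in \eqref{eq:marg} to $S$ gives $e^{-u(y)}\ge e^{-CA}\int_Se^G\,dP$. The two bounds prove the claim.
\end{proof}

By Lemma \ref{lem:static}(i), with $D=C(A+\|u^+\|_\infty)$,
\begin{equation}\label{eq:psi}
\eps|\delta|-D\le\psi_x(\delta)\le B|\delta|+D .
\end{equation}
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:hedge}
Suppose \eqref{eq:psi} holds, and let $\gamma=\eps/(2B^2)$. After an unsplit hedge update, $|\Delta(x)|\le2D/\eps$. A split update sends $\Delta(x)=(\alpha,\beta)$ to a point $(\alpha',\beta')$ with
\[
|\alpha'|\le(B|\beta|+2D)/\eps,\qquad |\beta'|\le\max\{|\beta|-\gamma,\ 4D/\eps\}.
\]
\end{lemma}

We next record what a cycle gains. Consider one step from $(F,\pi)$ to $(F',\pi')$. The measure $\pi'$ satisfies the constraint just updated, so $\int(F'-F)\,d\pi'=p(F'-F)$. It follows that
\[
\G(F')-\G(F)=H(\pi'|\pi)\ge0 .
\]
In particular, $\G\ge\G(0)=0$ at every state. Marginal steps produce mass one and hedge steps do not increase the mass, so all states have mass at most one.

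Put $h_n=\G(F^n)-\G(F^{n-1})$. Let $\rho,\rho'$ be the $P$-densities of two states of cycle $n$. The inequality $t\log t-t+1\ge(\sqrt t-1)^2$, the triangle inequality and Cauchy--Schwarz give
\begin{equation}\label{eq:hell}
\|\sqrt\rho-\sqrt{\rho'}\|_2\le C\sqrt{h_n},\qquad \|\rho-\rho'\|_1\le C\sqrt{h_n}.
\end{equation}
Each marginal constraint, and each scalar component of each moment constraint, holds exactly at some state of the cycle.

A marginal step with increment $f(x_i)$ gains $\int(f-1+e^{-f})\,d\mu_i\ge\frac13\int\min(f^2,|f|)\,d\mu_i$. Hence $\|f\|_1\le\sqrt{3h_n}+3h_n$. Hedge steps preserve the normal form. By linearity in Lemma \ref{lem:normal}(i), the normalizations during cycle $n$ move each component by at most
\begin{equation}\label{eq:shift}
C_0(\sqrt{h_n}+h_n)
\end{equation}
in sup norm, with $C_0$ structural. We call these changes \emph{shifts}. We also obtain
\begin{equation}\label{eq:U}
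U_n\le C\sum_{k\le n}(\sqrt{h_k}+h_k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
In this proof $C$ may depend on $\Gamma$. Call cycle $n$ \emph{good} if $h_n\le\eta$. We choose a structural $\eta>0$ so small that $2C_0(\sqrt\eta+\eta)\le\gamma$ and that every state of a good cycle satisfies \eqref{eq:near} for every $i$. The latter is possible by \eqref{eq:hell}. At most $\Gamma/\eta$ cycles are not good. In any cycle, the shifts are at most $C$.

Let $z^i_n$ be the maximum of $\|u_i\|_\infty+\|\Delta_i\|_\infty$ over the states of cycles $1,\dots,n$, with $z_0^i=0$. We prove $z_n^i\le C(1+U_n)$ by backward induction on $i$. Suppose this holds for all $j>i$. By \eqref{eq:w}, $A\le C(1+U_n)$ at every state up to cycle $n$. We claim that
\begin{equation}\label{eq:block}
z^i_n\le CZ,\qquad Z:=z_k^i+1+U_n,
\end{equation}
if $n=k+1$, or if the cycles $k+1,\dots,n$ are all good. Apart from shifts, $u_i$ changes only at marginal update $i$, and $\Delta_i$ changes only at hedge update $i$.

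Suppose first that $n=k+1$. After the marginal update, $\|u_i\|_\infty\le C(A+\|\Delta_i\|_\infty)$ by Lemma \ref{lem:static}(ii). During the hedge update, Lemma \ref{lem:hedge} bounds the new hedge by $C(A+\|u_i\|_\infty+\|\Delta_i\|_\infty)$, evaluated before the update. Each update occurs once, so \eqref{eq:block} follows.

Suppose now that the cycles $k+1,\dots,n$ are good. After each marginal update $i$, Lemma \ref{lem:static}(iii) gives $u_i\le CZ$. Before the first one and between two consecutive ones, only shifts occur. So $u_i\le CZ$ throughout, and \eqref{eq:psi} holds at each hedge update with one constant $D=CZ$. For unsplit updates, Lemma \ref{lem:hedge} then gives $\|\Delta_i\|_\infty\le CZ$ throughout.

For split updates, the shifts between two consecutive updates total at most $\gamma$. By Lemma \ref{lem:hedge} and induction, the second coordinate of $\Delta_i$ is bounded by $\max\{z^i_k,4D/\eps\}$ after each update. The same lemma bounds the first coordinate by $CZ$. In both cases, Lemma \ref{lem:static}(ii) now gives $\|u_i\|_\infty\le CZ$ throughout. This proves \eqref{eq:block}.

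The cycles $1,\dots,n$ can be divided into at most $2\Gamma/\eta+1$ consecutive blocks of these two kinds. Since $U_n$ is nondecreasing, iterating \eqref{eq:block} completes the induction.

Finally, $\lambda$ changes only at marginal steps. After such a step $\int e^F\,dR=1$, so $|\lambda|\le\|F-\lambda\|_\infty\le C(1+U_n)$.
\end{proof}

\subsection{Convergence}\label{sec:cv}
\begin{proof}[Proof of Theorem \ref{thm:conv}]
We prove (3) under condition (b) of Theorem \ref{thm:exist}, and (4) under its negation. Section \ref{sec:ex} shows that, given (I), condition (b) is equivalent to (NA). That argument uses only parts (1) and (2).

\smallskip\noindent\textit{1. Convergence of the values and of the models.}
Let $\Gamma=\lim_n\G(F^n)$. By \eqref{eq:weak}, $\Gamma\le H^*$, so we may suppose $\Gamma<\infty$. Then $\sum_nh_n=\Gamma$. By \eqref{eq:U} and Cauchy--Schwarz, $U_n=O(\sqrt n)$. Theorem \ref{thm:bound} gives $\|\theta^n\|_\infty=O(\sqrt n)$. We have
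\[
H(\pi^n|R)-\G(F^n)=\int F^n\,d\pi^n-p(F^n).
\]
Split the right-hand side into the contributions of $\lambda^n$, of each $u^n_i$, and of each scalar component of each $\Delta^n_i$. Each contribution vanishes when $\pi^n$ is replaced by a suitable state of cycle $n$. By \eqref{eq:hell},
\[
|H(\pi^n|R)-\G(F^n)|=O\big(\sqrt{nh_n}\big).
\]
Since $(h_n)$ is summable, $\liminf_n nh_n=0$. So $H(\pi^n|R)\to\Gamma$ along a subsequence.

Along this subsequence the densities $d\pi^n/dR$ are uniformly integrable. A further subsequence converges weakly in $L^1(R)$ to the density of a measure $\pi^\infty$. By lower semicontinuity, $H(\pi^\infty|R)\le\Gamma$. The constraints defining $\M$ are tested by bounded functions, and they hold asymptotically by \eqref{eq:hell}. Thus $\pi^\infty\in\M$ and $H^*=\Gamma$, which proves (1).

By \eqref{eq:weak}, $r_n:=H(\pi^*|\pi^n)=H^*-\G(F^n)\to0$. As in \eqref{eq:hell}, this implies convergence in total variation. This proves (2).

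\smallskip\noindent\textit{2. Uniform bounds under (b).}
In Steps 2 and 3, $C$ may also depend on $\kappa$. We have $H^*\le H(\bar\pi|R)\le B+\log(1/\kappa)$. For any state, put $g=\log(d\pi/d\bar\pi)$. By \eqref{eq:weak} and $\G\ge0$,
\[
\int(|g|-1)\,d\bar\pi\le\int(e^g-1-g)\,d\bar\pi=H(\bar\pi|\pi)\le H(\bar\pi|R).
\]
Since $|F-g|\le B+\log(1/\kappa)$ and $P\le\bar\pi/\kappa$, we get $\|F\|_1\le C$. Lemma \ref{lem:normal}(ii) gives $U_n\le C$, and Theorem \ref{thm:bound} gives $\|\theta\|_\infty\le C$ at all states.

Together with Step 1, this shows that $F^*=\log(d\pi^*/dR)$ is bounded and that $F^n\to F^*$ in $L^2(P)$. By Lemma \ref{lem:normal}(ii), $\theta^n$ converges in $L^2$ to a portfolio $\theta^*$ in normal form, with payoff $F^*$ and $\|\theta^*\|_\infty\le C$. By \eqref{eq:weak}, $\G(F^*)=H^*$.

\smallskip\noindent\textit{3. Exponential convergence under (b).}
The log-densities are uniformly bounded, so Lemma \ref{lem:normal}(ii) gives
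\begin{equation}\label{eq:growth}
\|\theta^n-\theta^*\|_2^2\le C\|F^n-F^*\|_2^2\le C\int\big(e^{F^n-F^*}-1-(F^n-F^*)\big)\,d\pi^*=Cr_n .
\end{equation}
On the other hand,
\[
r_n\le H(\pi^*|\pi^n)+H(\pi^n|\pi^*)=\int(F^n-F^*)\,d(\pi^n-\pi^*).
\]
Split $F^n-F^*$ into components as in Step 1. In each term, $\pi^*$ can be replaced by a state of cycle $n$ that satisfies the corresponding constraint. For bounded densities, \eqref{eq:hell} gives $\|\rho-\rho'\|_2\le C\sqrt{h_n}$. Therefore
\[
r_n\le C\|\theta^n-\theta^*\|_2\sqrt{h_n}\le C\sqrt{r_nh_n}.
\]
So $r_n\le Ch_n=C(r_{n-1}-r_n)$, that is, $r_n\le\frac{C}{C+1}r_{n-1}$. With \eqref{eq:growth}, this proves (3).

\smallskip\noindent\textit{4. Slow convergence when (b) fails.}
Suppose $r_n=O(n^{-p})$ with $p>1$. By Cauchy--Schwarz,
\[
\sum_{2^j<n\le2^{j+1}}\sqrt{h_n}\le(2^jr_{2^j})^{1/2},
\]
and the right-hand side is summable in $j$. By \eqref{eq:U} and Theorem \ref{thm:bound}, the payoffs $F^n$ are uniformly bounded. Their limit model $\pi^*$ then satisfies (b). This proves (4).
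\end{proof}

\subsection{Existence of the Schr\"odinger portfolio}\label{sec:ex}
\begin{proof}[Proof of Theorem \ref{thm:exist}]
\textit{1. (b) implies (a).}
Condition (NA) follows from $p(F)=\int F\,d\bar\pi$ and $\bar\pi\sim R$. For almost every $x_{<i}$, the conditional law $\nu$ of $x_i$ under $\bar\pi$ satisfies $\nu\ge\kappa^2\mu_i$ and $\int\varphi_i\,d\nu=0$. Let $\sigma^2>0$ be the least eigenvalue of $\Sigma_i$. For $|\xi|=1$ and $Z=\xi\cdot\varphi_i(x_{<i},\cdot)$,
\[
\int Z^+d\nu=\frac12\int|Z|\,d\nu\ge\frac1{2B}\int Z^2d\nu\ge\frac{\kappa^2\sigma^2}{2B}.
\]
Hence $\conv(\supp a_i)$ contains the ball of radius $\kappa^2\sigma^2/(2B)$ around $b_i(x_{<i})$. This property passes to every point of $\supp b_i$, which gives (I).

\smallskip\noindent\textit{2. (a) implies (b).}
Neither condition depends on $c$, so we take $R=P$. We run the algorithm with unsplit updates in the following order: the hedge updates for $i=N,\dots,2$, then the marginal updates for $i=1,\dots,N$. The payoffs do not depend on when we normalize, so we do it only at the end of each cycle. Put $M_n=1+\max_i\|u^n_i\|_\infty$. On $E_j$, define the pseudometric
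\[d_j(y,y')=|a_j(y)-a_j(y')|+\sum_{i>j}|b_{ij}(y)-b_{ij}(y')| .
\]
It is totally bounded, because the maps are bounded and take values in finite-dimensional spaces. We claim that
\begin{equation}\label{eq:lip}
\|\Delta^n_i\|_\infty\le CM_{n-1}\quad\text{and}\quad u^n_i\text{ is }CM_{n-1}\text{-Lipschitz for }d_i .
\end{equation}

Write $M=M_{n-1}$ and $u=u^{n-1}$. The hedge updates compute the recursion $W_N=0$,
\[
W_{i-1}(x)=\min_{\delta\in\R^{m_i}}\log\int e^{u_i(y)+\delta\cdot\varphi_i(x,y)+W_i(x,y)}\mu_i(dy),\qquad x=x_{<i},
\]
and the new $\Delta_i(x)$ is the minimizer. By \eqref{eq:psi} and backward induction, $\|W_i\|_\infty+\|\Delta_i\|_\infty\le CM$. Using the minimizer at $x$ as a competitor at $x'$, and conversely, we get
\[
|W_{i-1}(x)-W_{i-1}(x')|\le\|\Delta_i\|_\infty|b_i(x)-b_i(x')|+\sup_y|W_i(x,y)-W_i(x',y)| .
\]
So each $W_i$ is $CM$-Lipschitz for $\sum_{j\le i}d_j$.

At marginal update $i$, the later options have not yet changed. The new option is therefore
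\[
y\mapsto-\log\int e^{G(x)+\Delta_i(x)\cdot\varphi_i(x,y)+W_i(x,y)}P(dx)
\]
for some function $G$. It is $CM$-Lipschitz for $d_i$. After moving its mean to $\lambda$, it is bounded by $CM$. By Lemma \ref{lem:normal}(i), the rest of the normalization preserves these bounds. This proves \eqref{eq:lip}.

At the end of each cycle $\int e^{F^n}dP=1$. Hence
\[
0\le\G(F^n)=\lambda^n\le\|F^n-\lambda^n\|_\infty\le CM_{n-1},\qquad \int(F^n)^+dP\le1 .
\]
Suppose $(M_n)$ is unbounded. Choose a subsequence along which $M_n\to\infty$ and $M_n\ge M_{n-1}$. By \eqref{eq:lip} and the Arzel\`a--Ascoli theorem, we may assume that $u^n_i/M_n$ converges uniformly. We may also assume that $\Delta^n_i/M_n$ converges weakly-$*$ in $L^\infty$ and that $\lambda^n/M_n$ converges.

The limit is a bounded portfolio in normal form, with price $\lambda^\infty\ge0$ and $\max_i\|u^\infty_i\|_\infty=1$. Its payoff $F^\infty$ is the weak-$*$ limit of $F^n/M_n$, so $F^\infty\le0$. By Lemma \ref{lem:normal}(ii), $F^\infty\ne0$. Thus $-F^\infty$ contradicts (NA).

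Therefore $(M_n)$ is bounded, and so are the payoffs $F^n$ and the values $\G(F^n)$. By Theorem \ref{thm:conv}(1)--(2), $\pi^n$ converges to a calibrated model. Its log-density is bounded, which is (b).

\smallskip\noindent\textit{3. (b) is equivalent to (c).}
Under (b), condition (I) holds by Step 1, and Step 2 of Section \ref{sec:cv} provides a bounded maximizer. Conversely, let $F$ be a bounded maximizer. Differentiating $\G$ at $F$ gives $\int F'e^F\,dR=p(F')$ for every bounded portfolio with payoff $F'$. So $e^FR\in\M$, and (b) holds. The last assertions of the theorem follow from \eqref{eq:weak}.
\end{proof}

\subsection{Unbounded smiles}\label{sec:unb}
Here only Assumption \ref{ass:basic} is used. The set $\M$ is convex. It is closed in total variation, since the fixed marginals make each $\varphi_i$ uniformly integrable over $\M$. We use Csisz\'ar's projection theorem \cite[Theorems 2.1 and 2.2]{Csiszar}: on a convex, variation-closed set containing a measure of finite entropy, $H(\cdot|R)$ has a unique minimizer $\pi^*$, and every $\pi$ in the set satisfies
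\begin{equation}\label{eq:pyth}
H(\pi|R)\ge H(\pi|\pi^*)+H(\pi^*|R).
\end{equation}

\begin{lemma}\label{lem:closed}
If payoffs $F^k$ of portfolios converge $P$-a.s.\ to a finite function, then the limit is $P$-a.s.\ the payoff of a portfolio.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. Write $x=x_{<N}$, $y=x_N$, and
\[
F^k=G^k(x)+u^k(y)+\Delta^k(x)\cdot\varphi_N(x,y).
\]
By Fubini's theorem, there is $x^0$ such that $\tilde u^k:=F^k(x^0,\cdot)$ converges $\mu_N$-a.s.\ to a finite limit. Put
\[
\tilde\Delta^k=\Delta^k-\Delta^k(x^0),\qquad \tilde G^k=G^k-G^k(x^0)-\Delta^k(x^0)\cdot\big(b_N-b_N(x^0)\big).
\]
Then $F^k=\tilde G^k+\tilde u^k+\tilde\Delta^k\cdot\varphi_N$. Since $b_N$ is a sum of functions of single coordinates, $\tilde G^k$ is a payoff in $N-1$ variables.

For almost every $x$, the affine functions $z\mapsto\tilde G^k(x)+\tilde\Delta^k(x)\cdot(z-b_N(x))$ converge at $z=a_N(y)$ for almost every $y$. These points affinely span $\R^{m_N}$, so $\tilde\Delta^k(x)$ and $\tilde G^k(x)$ converge. It remains to apply the induction hypothesis to $\tilde G^k$.
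\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $\pi^*=e^{F^*}R$ with $F^*$ finite, then $\pi^*$ itself is the required model. Conversely, suppose some $\pi\in\M$ has finite entropy and is equivalent to $R$. By \eqref{eq:pyth}, $\pi\ll\pi^*$, so $\pi^*\sim P$. Put $F^*=\log(d\pi^*/dR)$, which lies in $L^1(\pi^*)$.

The payoffs of bounded portfolios form a subspace $\mathcal V\subset L^1(\pi^*)$ containing the constants. Let $f\in L^\infty(\pi^*)$ annihilate $\mathcal V$. Then $(1+tf)\pi^*\in\M$ for small $|t|$. Differentiating the entropy at $t=0$ gives $\int fF^*\,d\pi^*=0$. By the Hahn--Banach theorem, $F^*$ lies in the $L^1(\pi^*)$ closure of $\mathcal V$. It is therefore a $P$-a.s.\ limit of payoffs, and Lemma \ref{lem:closed} applies.

Finally, for $\pi\in\M$ of finite entropy, \eqref{eq:pyth} gives $\int F^*d\pi=H(\pi|R)-H(\pi|\pi^*)\ge H^*$, with equality for $\pi^*$.
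\end{proof}

\section*{Appendix}
\subsection*{The hedge updates}
\begin{proof}[Proof of Proposition \ref{prop:well}]
By (I) and compactness, there is $r>0$ such that $\conv(\supp a_i)$ contains the closed ball of radius $r$ around each $b\in\supp b_i$. So the function
\[
(b,\xi)\mapsto\mu_i\big(\xi\cdot(a_i-b)>r/2\big)
\]
is positive on the compact set $\supp b_i\times\{|\xi|=1\}$. It is lower semicontinuous, hence bounded away from zero. This gives \eqref{eq:eps}.

A marginal step from a bounded portfolio has an increment bounded by $\|F\|_\infty+B$. For a hedge step, $\psi_x$ is smooth, and its Hessian is the covariance of $a_i$ under a law equivalent to $\mu_i$. So $\psi_x$ is strictly convex. It is coercive by \eqref{eq:psi}. Its full and coordinatewise minimizers therefore exist and are unique. They are measurable in $x$, because $\psi_x(\delta)$ is measurable in $x$ and continuous in $\delta$. They are bounded by Lemma \ref{lem:hedge}.
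\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hedge}]
Write $\psi=\psi_x$. Its minimizer $\delta^*$ satisfies $\eps|\delta^*|-D\le\psi(0)\le D$. This is the first claim.

In the split case, write $\delta^*=(\alpha^*,\beta^*)$. Let $f_1(\beta)$ minimize $\psi(\cdot,\beta)$, and let $f_2(\alpha)$ minimize $\psi(\alpha,\cdot)$. Then $\alpha'=f_1(\beta)$ and $\beta'=f_2(\alpha')$. The bound on $\alpha'$ follows from
\[
\eps|\alpha'|-D\le\psi(\alpha',\beta)\le\psi(0,\beta)\le B|\beta|+D .
\]
The derivative $\partial_\alpha\partial_\beta\psi$ is the covariance of a nondecreasing and a nonincreasing function of $y$, so it is nonpositive. By the implicit function theorem, $f_1$ and $f_2$ are nondecreasing. The function $g(t)=\psi(f_1(t),t)$ is convex and minimal at $\beta^*$, with $g'(t)=\partial_\beta\psi(f_1(t),t)$.

Suppose $\beta\ge\beta^*$; the other case is symmetric. Monotonicity gives $\beta'\ge f_2(f_1(\beta^*))=\beta^*$. The function $\partial_\beta\psi(\alpha',\cdot)$ is increasing and $B^2$-Lipschitz. It equals $g'(\beta)\ge0$ at $\beta$ and vanishes at $\beta'$. Hence
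\[
\beta^*\le\beta'\le\beta-g'(\beta)/B^2 .
\]
If $\beta\le4D/\eps$, this gives $|\beta'|\le4D/\eps$, since $|\beta^*|\le2D/\eps$. If $\beta>4D/\eps$, convexity and \eqref{eq:psi} give
\[
g'(\beta)\ge\frac{g(\beta)-g(0)}{\beta}\ge\frac{\eps\beta-2D}{\beta}\ge\frac\eps2 .
\]
So $\beta^*\le\beta'\le\beta-\gamma$, which completes the proof.
\end{proof}

\end{document}
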